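\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\kk}{{\mathbf k}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sym}{{\mathbb S}}
\newcommand{\Alt}{{\mathbb A}}
\newcommand{\Gm}{\Gamma}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ydg}{{}^{\kk\Gamma}_{\kk\Gamma}\mathcal{YD}}
\newcommand{\toba}[1]{{\mathfrak B}(#1)}
\newcommand{\tobag}[2]{{\mathfrak B}^{#1}(#2)}

\begin{document}

\title{On Nichols algebras of dimension less than $32$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05; Secondary 17B37}

\begin{abstract}
We give a short proof of Gra\~na's classification of the Nichols algebras
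of dimension $<32$ over finite groups. It rests on two triangularity
properties of the quantum shuffle product and on the symmetry of the
Hilbert polynomial. The same tools recover the classification in dimension
$p^3$, $p$ a prime.
\end{abstract}
\maketitle

\section{Introduction, notation, preliminaries}

\subsection{Introduction}
The lifting method of Andruskiewitsch and Schneider \cite{AS} attaches to a
pointed Hopf algebra with group $\Gm$ a Yetter--Drinfeld module $V$ over
$\Gm$. It begins by asking for the Nichols algebra $\toba V$. Gra\~na
\cite{G1} determined all the cases in which $\Gm$ is finite and
$\dim\toba V<32$. His proof uses the freeness theorem of \cite{G2}, an
identity in the group algebra of the braid group, and results on braidings
of Cartan type. It parameterizes the non-diagonal braidings of ranks $3$
and $4$ and estimates each family separately. One family leads to an algebra
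of dimension $72$, a relation of which was located by computer. The last
cases are referred to his thesis.

Much more is known today, both for diagonal braidings \cite{H} and for
non-diagonal ones \cite{HV,HMV,AHV}. These classifications lie far deeper
than the theorem considered here, and we do not use them. We know of no
direct proof of that theorem other than the original one.

We work with words in the quantum shuffle algebra, and two observations
replace the case analysis. First, if $V=U\oplus W$ and $c^2\ne\id$ on
$W\otimes U$, then
\[
\dim\toba V\ge 2\,\dim\toba U\,\dim\toba W
\]
(Lemma \ref{lm:core}). As $2\cdot2^4=32$, this handles all decomposable
modules of rank $4$ at once. The same lemma handles the diagonal case.
Second, for the remaining modules of rank $4$ the top degree of $\toba V$
is a multiple of $3$. The symmetry of the Hilbert polynomial then reduces
the problem to a count in degrees $\le3$, and no cocycle has to be computed.
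This symmetry (Theorem \ref{th:pd}) is the only result on Nichols algebras
that we quote beyond their construction.

Several ingredients are not new. Lemma \ref{lm:last} is a known part of the
freeness theorem \cite{G2,MS}; see also \cite{Lo}. Lemma \ref{lm:core} is a
two-sided variant of the factorizations in \cite{G2,AHS}, and the criterion
for $\dim\toba V=\dim\toba U\dim\toba W$ is due to Gra\~na \cite{G2}.
Arguing with leading words of shuffle products is a familiar technique; see
\cite{Le}. Formula \eqref{eq:ad} goes back to \cite{R}. The bound $N_1N_2M$
in rank $2$, the basis in type $A_2$, the normal form $V_{3,q}$ and the use
of its degree $2$ component are in \cite{G1}. The algebra $\toba{V_{3,-1}}$
comes from \cite{MS,FK}, and the count of $c$-orbits in degree $2$ is as in
\cite{GHV}. All of these are proved below in the form we need.

The result is the following; its terms are explained in
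Definition \ref{df:types}.

\begin{thm}[{\cite[Theorem 1.1.1]{G1}}]\label{th:main}
Let $\Gm$ be a finite group and $V\in\ydg$. If $\dim\toba V<32$, then
$\dim V\le4$ and one of the following holds:
\begin{enumerate}
\item $\toba V$ is a quantum linear space;
\item $\toba V$ is of type $A_2$;
\item $\toba V$ is of type $A_2\times A_1$;
\item $V=V_{3,-1}$ and $\dim\toba V=12$;
\item $V=V_{3,-1}\oplus V'$ with $\dim\toba{V'}=2$ and $c^2=\id$ on
$V_{3,-1}\otimes V'$, and $\dim\toba V=24$.
\end{enumerate}
\end{thm}

The proof ends in \S\ref{ss:proof}. The two subsections after it are
complements, on the dimensions that occur and on dimension $p^3$.

\subsection{Notation}
The field $\kk$ is algebraically closed of characteristic $0$. For
$q\in\kk^\times$ put $(m)_q=1+q+\dots+q^{m-1}$ and
$(m)^!_q=(1)_q\cdots(m)_q$. Let $N(q)$ be the order of $q$ if $q\neq1$ is a
root of unity, and $\infty$ otherwise. Thus $N(q)\geq2$, and
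$(m)^!_q\ne0$ exactly when $m<N(q)$.

A module $V\in\ydg$ is a $\Gm$-module with a grading
$V=\bigoplus_{g\in\Gm}V_g$ such that $hV_g=V_{hgh^{-1}}$. Its braiding is
$c(x\otimes y)=gy\otimes x$ for $x\in V_g$. Its \emph{rank} is $d=\dim V$,
always finite here, and its \emph{support} is $X=\{g\mid V_g\ne0\}$. Our
statements concern only the pair $(V,c)$, so \emph{we assume that $X$
generates $\Gm$}.

Each $g\in X$ is diagonalizable on $V_g$. We may therefore fix a basis
$x_1,\dots,x_d$ of $V$ with
\[
x_i\in V_{g_i},\qquad g_ix_i=q_ix_i,
\]
and we put $N_i=N(q_i)$. If $V$ is given as a direct sum of submodules, we
take the basis adapted to the sum. If the elements of $X$ commute, then
$\Gm$ is abelian and we take the basis so that $g_ix_j=q_{ij}x_j$ for all
$i,j$. In that case $V$ is called \emph{diagonal}.

\subsection{Preliminaries}
The \emph{words} $[i_1\dots i_m]=x_{i_1}\otimes\dots\otimes x_{i_m}$,
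including the empty word $1$, form a basis of
$CV=\bigoplus_mV^{\otimes m}$. Exponents inside brackets denote repetition.
We write $\otimes$ for concatenation and juxtaposition for the quantum
shuffle product, which is associative and is given by the following rule.
\begin{quote}
The product $ab$ of two words is a sum over all interlacings of the letters
of $a$ with those of $b$, the order within each word being kept. The
letters of $a$ are unchanged. Each letter of $b$ is acted on by the product,
from left to right, of the $\Gm$-degrees of the letters of $a$ that stand
to its right.
\end{quote}
In the diagonal case this means a factor $q_{ij}$ each time a letter $j$ of
$b$ moves in front of a letter $i$ of $a$.

The \emph{Nichols algebra} $\toba V=\bigoplus_m\tobag mV$ is the subalgebra
of $CV$ generated by $V$; see \cite{N,R,AG}. Each $\tobag mV$ is a
Yetter--Drinfeld submodule of $V^{\otimes m}$, and we put
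$b_m=\dim\tobag mV$. If $U\subset V$ is a submodule, then $\toba U$ is the
subalgebra generated by $U$. The rule gives
\[
xy=(1+c)(x\otimes y)\quad(x,y\in V),\qquad x_i^m=(m)^!_{q_i}\,[i^m].
\]
So $b_2$ is the rank of $1+c$, and the subalgebra $\kk[x_i]$ generated by
$x_i$ has basis $[i^m]$, $0\le m<N_i$. For $x\in V_g$ and $a\in\toba V$ we
put $\Ad_x(a)=xa-(ga)x$.

\begin{defn}\label{df:types}
Let $V$ be diagonal. We say that $\toba V$ is
\begin{itemize}
\item a \emph{quantum linear space} if $q_{ij}q_{ji}=1$ for all $i\ne j$;
\item \emph{of type $A_2$} if $d=2$ and
$\Ad_{x_i}(x_j)\ne0=\Ad_{x_i}^2(x_j)$ for $i\ne j$;
\item \emph{of type $A_2\times A_1$} if $d=3$ and, after renumbering,
$\toba{\kk x_1\oplus\kk x_2}$ is of type $A_2$ and
$q_{13}q_{31}=q_{23}q_{32}=1$.
\end{itemize}
Finally, $V_{3,q}$ is the braided space with basis $(x_i)_{i\in\ZZ/3}$ and
$c(x_i\otimes x_j)=q\,x_{-i-j}\otimes x_i$.
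\end{defn}

The next statement holds for every finite dimensional connected graded
braided Hopf algebra.

\begin{thm}[{Poincar\'e duality, \cite[Proposition 3.2.2]{AG}}]\label{th:pd}
Suppose that $\toba V$ is finite dimensional, and let $n$ be its top
degree. Then $b_m=b_{n-m}$ for $0\le m\le n$.
\end{thm}

In particular $b_n=1$, and
\begin{equation}\label{eq:pd}
\dim\toba V\ge 2(1+d+b_2)+b_3\qquad\text{if }n\ge6.
\end{equation}

\section{On shuffles of words}

Let $K_i$ be the set of elements of $\toba V$ in which no word ending in
the letter $i$ occurs.

\begin{lem}\label{lm:last}
The space $K_i$ is a subalgebra, and the multiplication map
$K_i\otimes\kk[x_i]\to\toba V$ is injective. The monomials
$x_1^{m_1}\cdots x_d^{m_d}$, $0\le m_i<N_i$, are linearly independent, so
\[
\dim\toba V\ge N_1\cdots N_d\ge2^d.
\]
\end{lem}

\begin{proof}
An interlacing of two words ends with the last letter of one of them, and
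that letter is unchanged. Hence $K_i$ is a subalgebra.

Let $a$ be a word not ending in $i$. In a nontrivial interlacing of $a$
with $[i^m]$, the last letter of $a$ is followed by fewer than $m$ letters.
Therefore
\[
a\,[i^m]=a\otimes[i^m]+(\text{words ending in fewer than $m$ letters $i$}).
\]
If $\sum_{m\le s}a_m[i^m]=0$ with $a_m\in K_i$, the words ending in exactly
$s$ letters $i$ show that $a_s=0$. This proves injectivity. The last claim
follows by induction, since the monomials in $x_1,\dots,x_{i-1}$ lie in
$K_i$.
\end{proof}

Now let $V=U\oplus W$ be a direct sum in $\ydg$. We call $U$ and $W$
\emph{linked} if $c^2\ne\id$ on $W\otimes U$. The condition is symmetric,
because $c$ maps $W\otimes U$ onto $U\otimes W$ and commutes with $c^2$.
A \emph{core} is a word that either is empty, or begins with a letter in
$W$ and ends with a letter in $U$. Let $L$ be the set of elements of
$\toba V$ that are linear combinations of cores.

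\begin{lem}\label{lm:core}
\begin{enumerate}
\item The space $L$ is a subalgebra, and the multiplication map
$\toba U\otimes L\otimes\toba W\to\toba V$ is injective.
\item If $U$ and $W$ are linked, then
$\dim\toba V\ge2\dim\toba U\dim\toba W$.
\item If they are not, then $\dim\toba V=\dim\toba U\dim\toba W$, and the
support of $U$ commutes elementwise with that of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The action of $\Gm$ preserves $U$ and $W$. An interlacing of two
nonempty cores begins with a first letter and ends with a last letter of
one of them. So $L$ is a subalgebra.

Every word is uniquely a concatenation $a\otimes l\otimes b$, where $a$ has
its letters in $U$, $b$ has its letters in $W$, and $l$ is a core. We call
$l$ the core of the word. We claim that
\[
a\,l\,b=a\otimes l\otimes b+(\text{words whose core is longer than }l).
\]
Indeed, in any interlacing of $a$, $l$, $b$, all the letters coming from
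$l$ lie in the core, since the first of them is in $W$ and the last is in
$U$. Suppose that the core contains no other letter. Then the letters of
$a$, being in $U$, all precede it, and those of $b$, being in $W$, all
follow it. So the interlacing is the trivial one. This proves the claim,
and injectivity follows by looking at the words with the shortest core.

(2), (3) For $w\in W_g$ and $u\in U_h$ we have
\[
wu-(gu)w=(1+c)(1-c)(w\otimes u)=(1-c^2)(w\otimes u)\in W\otimes U,
\]
so this element lies in $L$. If $U$ and $W$ are linked, it is nonzero for
some $w,u$. Then $\dim L\ge2$, and (2) follows from (1).

Otherwise $wu=(gu)w$ for all $w,u$. Then $\toba V=\toba U\toba W$, and (1)
gives the dimension. Moreover $w\otimes u=c^2(w\otimes u)$ lies in
$W\otimes U_{ghg^{-1}}$, whence $ghg^{-1}=h$ if $w,u\neq0$.
\end{proof}

\section{On the diagonal case}

Let $V$ be diagonal of rank $2$. Put
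\[
t=q_{12}q_{21},\qquad r=q_{11}q_{22}t,\qquad M=N(r),\qquad
u=[21],\qquad v=[221].
\]
For $m\ge1$ the shuffle rule gives
\begin{align*}
x_2\,[2^{m-1}1]&=(m)_{q_{22}}[2^m1]+q_{22}^{m-1}q_{21}[2^{m-1}12],\\
[2^{m-1}1]\,x_2&=q_{12}(m)_{q_{22}}[2^m1]+[2^{m-1}12].
\end{align*}
Consequently
\begin{equation}\label{eq:ad}
\Ad_{x_2}[2^{m-1}1]=(m)_{q_{22}}(1-q_{22}^{m-1}t)\,[2^m1].
\end{equation}
In particular $\Ad_{x_2}(x_1)=(1-t)u$ and
$\Ad_{x_2}^2(x_1)=(1-t)(1+q_{22})(1-q_{22}t)v$. The same holds with the
indices exchanged.

\begin{prop}\label{pr:r2}
If $t\ne1$, then $\dim\toba V\ge N_1N_2M\ge8$. If moreover $\toba V$ is not
of type $A_2$, then $\dim\toba V\ge2N_1N_2M\ge36$.
\end{prop}

\begin{proof}
We claim that the coefficient of $[(21)^m]$ in $u^m$ and the coefficient of
$[(21)^m221]$ in $u^mv$ both equal $(m)^!_r$. In an interlacing of the
factors, each letter $1$ comes after all the letters $2$ of its own factor.
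So if an interlacing spells the word in question, its first two letters
form a copy of $u$, the next two form another copy, and so on for $m$
steps. These interlacings are thus the $m!$ orderings of the copies of $u$.
Each inversion contributes $q_{22}q_{21}q_{12}q_{11}=r$, and the claim
follows.

Take $U=\kk x_1$ and $W=\kk x_2$ in Lemma \ref{lm:core}. As $t\ne1$, we
have $u\in L$. The elements $u^m$, $0\le m<M$, are nonzero and have
distinct degrees. Hence $\dim L\ge M$, which gives the first bound.

If $\toba V$ is not of type $A_2$, we may assume $\Ad^2_{x_2}(x_1)\ne0$.
Then $v\in L$, and the elements $u^mv$, $0\le m<M$, are nonzero of distinct
odd degrees. So $\dim L\ge2M$. Furthermore $q_{22}\ne-1$, so $N_2\ge3$.
Also $q_{22}t\ne1$, that is $r\ne q_{11}$, so $N_1$ and $M$ are not both
$2$. Thus $2N_2\cdot N_1M\ge6\cdot6$.
\end{proof}

\begin{prop}\label{pr:diag}
If $V$ is diagonal, of any rank, and $\dim\toba V<32$, then $\toba V$ is a
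quantum linear space, or of type $A_2$, or of type $A_2\times A_1$.
\end{prop}

\begin{proof}
Suppose it is not a quantum linear space, say $q_{12}q_{21}\ne1$. Let $U$
be the span of $x_1,x_2$ and $W$ the span of the other $x_i$. By
Proposition \ref{pr:r2}, $\toba U$ is of type $A_2$ and has dimension
$\ge8$. Lemmas \ref{lm:last} and \ref{lm:core} give
$\dim\toba V\ge8\cdot2^{d-2}$, so $d\le3$. If $d=3$, then $U$ and $W$ are
not linked, for otherwise $\dim\toba V\ge2\cdot8\cdot2$.
\end{proof}

\section{The non-diagonal case in rank $3$}

If $g,h\in X$ do not commute, then $g$, $h$, $ghg^{-1}$ are three distinct
elements of $X$. So a noncommutative support has at least three elements.

\begin{lem}\label{lm:r3}
If $d\le3$ and $X$ is not commutative, then $V=V_{3,q}$ for some $q$.
\end{lem}

\begin{proof}
We have $|X|=d=3$, and the components $V_g$ are lines. With $g,h$ as above,
each of $g$, $h$, $ghg^{-1}$ fixes itself under conjugation and is not
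central, so it exchanges the other two. Indexing $X$ by $\ZZ/3$, this reads
$g_ig_jg_i^{-1}=g_{-i-j}$.

The $g_i$ are conjugate, so the scalar $q$ by which $g_i$ acts on $V_{g_i}$
is independent of $i$. The element $g_i^2$ is central and acts by $q^2$ on
$V_{g_i}$, hence on all of $V$. Thus the operators $s_i=q^{-1}g_i$ are
involutions, $s_i$ is the identity on $V_{g_i}$, and $s_0=s_1s_2s_1$.
Choose $0\ne x_0\in V_{g_0}$ and put $x_1=s_2x_0$, $x_2=s_1x_0$. Then
$s_0x_1=s_1s_2x_1=s_1x_0=x_2$. So $s_ix_j=x_{-i-j}$ for all $i,j$.
\end{proof}

On $V_{3,q}\otimes V_{3,q}$ the map $q^{-1}c$ permutes the nine words. It
has three fixed points $[ii]$ and two cycles of length $3$.

\begin{prop}\label{pr:r3}
The dimension of $\toba{V_{3,q}}$ is $12$ if $q=-1$, and exceeds $32$
otherwise.
\end{prop}

\begin{proof}
If $N(q)\ge4$, the dimension is at least $4^3$ by Lemma \ref{lm:last}.

Let $N(q)=3$; we may assume that the dimension is finite. Since $c^3=\id$,
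the map $1+c$ is invertible and $b_2=9$. The monomials of Lemma
\ref{lm:last} show that $n\ge6$ and $b_3\ge7$. By \eqref{eq:pd} the
dimension is at least $2(1+3+9)+7=33$.

Let $q=-1$. The kernel of $1+c$ is spanned by the five orbit sums. So
$b_2=4$ and
\[
x_i^2=0,\qquad x_0x_1+x_1x_2+x_2x_0=0,\qquad x_1x_0+x_0x_2+x_2x_1=0.
\]
Let $A$ be the subalgebra generated by $x_0,x_1$. By these relations
$A+Ax_2$ is a right ideal, so it is the whole algebra. Multiplying the
middle relation by $x_0$ on the right, and then instead by $x_1$ on the
left, gives $x_0x_1x_0=-x_1x_2x_0=x_1x_0x_1$. Hence $A$ is spanned by
$1,x_0,x_1,x_0x_1,x_1x_0,x_0x_1x_0$, and the dimension is at most $12$.
On the other hand $b_{n-2}=b_2=4$ differs from $b_0$ and $b_1$, so $n\ge4$.
The dimension is then at least $b_0+b_1+b_2+b_{n-1}+b_n=12$.
\end{proof}

\section{The non-diagonal case in rank $4$}

\begin{prop}\label{pr:r4}
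If $d=4$ and $X$ is a single noncommutative conjugacy class, then
$\dim\toba V\ge32$.
\end{prop}

\begin{proof}
The components $V_g$, $g\in X$, have equal dimension and $|X|\ge3$. So
$|X|=4$ and they are lines. The $q_i$ are all equal, because the $g_i$ are
conjugate. If their value is not $-1$, Lemma \ref{lm:last} gives
$\dim\toba V\ge3^4$. So assume that $q_i=-1$ and that $\toba V$ is finite
dimensional, with top degree $n$. By \eqref{eq:pd} it suffices to prove
\[
n\ge6,\qquad b_2\ge8,\qquad b_3\ge6,
\]
since $2(1+4+8)+6=32$.

\emph{The action on $X$.} Conjugation gives a transitive action
$\pi:\Gm\to\Sym_4$ on $X$. The set $\pi(X)$ is a generating conjugacy class
of $\pi(\Gm)$, and its elements have a fixed point. So they are all
transpositions or all $3$-cycles. A transitive group generated by
transpositions is the whole of $\Sym_4$, which has six transpositions,
whereas $|\pi(X)|\le4$. Therefore they are $3$-cycles. In particular
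$\pi(\Gm)\subset\Alt_4$, and distinct elements of $X$ do not commute.

\emph{The top degree.} Let $\varphi:\Gm\to\ZZ/3$ be $\pi$ followed by the
abelianization of $\Alt_4$. It vanishes on the center of $\Gm$ and takes a
constant nonzero value on $X$. The module $\tobag nV$ is one dimensional,
so its $\Gm$-degree is central. This degree is also a product of $n$
elements of $X$. Applying $\varphi$ we get $3\mid n$. As
$x_1x_2x_3x_4\ne0$ by Lemma \ref{lm:last}, it follows that $n\ge6$.

\emph{Degree $2$.} The braiding permutes the twelve lines $\kk[ij]$,
$i\ne j$. None of them is fixed by $c^2$, because $c^2[ij]$ ends with a
letter of degree $g_ig_jg_i^{-1}\ne g_j$. So every cycle has length
$\ell\ge3$. On the span of such a cycle, $1+c$ has rank at least
$\ell-1\ge\frac23\ell$. Hence $b_2\ge\frac23\cdot12=8$.

\emph{Degree $3$.} Since $(1+c)[44]=0$, the word $[44]$ does not occur in
$\tobag2V$. So $K_4\cap\tobag2V$ is cut out by the vanishing of the
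coefficients of $[14]$, $[24]$, $[34]$, and has dimension at least $5$. By
Lemma \ref{lm:last}, the subspace
$(K_4\cap\tobag2V)\,x_4\oplus\kk\,x_1x_2x_3$ of $\tobag3V$ has dimension
at least $6$.
\end{proof}

\section{The classification}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:proof}
Lemma \ref{lm:last} gives $2^d<32$, so $d\le4$. If $X$ is commutative,
Proposition \ref{pr:diag} gives (1), (2) or (3). Suppose that it is not.
If $d\le3$, Lemma \ref{lm:r3} and Proposition \ref{pr:r3} give (4).

Let $d=4$. By Proposition \ref{pr:r4}, $X$ is not a single conjugacy class,
so $V=U\oplus V'$ with nonzero submodules $U$ and $V'$. Lemma \ref{lm:last}
gives $\dim\toba U\dim\toba{V'}\ge2^4$. By Lemma \ref{lm:core}(2), $U$ and
$V'$ are not linked, and by Lemma \ref{lm:core}(3) their supports commute
with each other. Hence one of the two supports, say that of $U$, is itself
noncommutative. As $\dim U\le3$, the case already treated gives
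$U=V_{3,-1}$. Finally $\dim\toba V=12\dim\toba{V'}<32$ forces
$\dim\toba{V'}=2$. This is (5).\qed

\subsection{The dimensions that occur}\label{ss:dims}
By Lemma \ref{lm:core}(3), a quantum linear space has dimension
$N_1\cdots N_d$. Let $\toba V$ be of type $A_2$. By \eqref{eq:ad} this
means that $t\ne1$ and $q_{11},q_{22}\in\{-1,t^{-1}\}$. Then
\begin{gather*}
x_2x_1-q_{21}x_1x_2=(1-t)u,\qquad x_2u-q_{21}q_{22}\,ux_2=0,\\
ux_1-q_{11}q_{21}\,x_1u=(1+q_{11})(1-q_{11}t)[211]=0,
\end{gather*}
so the monomials $x_1^iu^jx_2^k$ span $\toba V$.

Let $\partial:CV\to CV$ delete an initial letter $2$ and annihilate the
words that do not begin with $2$. The shuffle rule gives
$\partial(ub)=x_1b+q_{22}q_{12}\,u\,\partial(b)$, and by induction
$\partial(u^m)=(m)_r\,x_1u^{m-1}$. All the words in $u^M$ begin with $2$,
so $u^M=0$. By Lemma \ref{lm:core}(1) and the proof of Proposition
\ref{pr:r2}, the monomials with $i<N_1$, $j<M$, $k<N_2$ are therefore a
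basis. Thus
\begin{equation}\label{eq:a2}
\dim\toba V=N_1N_2M=
\begin{cases}
N(t)^3&\text{if }q_{11}=q_{22}=t^{-1},\\
4N(t)&\text{otherwise.}
\end{cases}
\end{equation}
Apart from the quantum linear spaces, the dimensions $<32$ are then:
\[
\begin{array}{|l|l|}\hline
\text{Type}&\text{Dimensions}\\ \hline
A_2&8,\ 12,\ 16,\ 20,\ 24,\ 27,\ 28\\ \hline
A_2\times A_1&16,\ 24\\ \hline
V_{3,-1}&12\\ \hline
V_{3,-1}\oplus V'&24\\ \hline
\end{array}
\]
The value $24$ in the first row is attained for $q_{11}=q_{22}=-1$ and
$N(t)=6$. It is missing from the final table in the arXiv version of
\cite{G1}; this does not affect the theorem.

\subsection{Dimension $p^3$}
The same lemmas give the other classification obtained in \cite{G1}.

\begin{thm}
Let $\Gm$ be finite, $V\in\ydg$ and $\dim\toba V=p^3$ with $p$ prime. Then
$V$ is diagonal. Either $\toba V$ is a quantum linear space with
$N_1\cdots N_d=p^3$, or it is of type $A_2$ and
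$q_{11}=q_{22}=(q_{12}q_{21})^{-1}$ has order $p$.
\end{thm}

\begin{proof}
The element $g_i$ preserves the span of the $x_j$, $j\ne i$, hence also
$K_i$. For $a\in K_i$, the words ending in $i$ contribute $g_ia\otimes x_i$
both to $x_ia$ and to $(g_ia)x_i$. So $\Ad_{x_i}(a)\in K_i$. It follows
that $K_i\,\kk[x_i]$ is a left ideal, and hence equals $\toba V$. By Lemma
\ref{lm:last}, each $N_i$ divides $p^3$, and $d\le3$.

Suppose that $X$ is not commutative. Then $V=V_{3,q}$ with $N(q)=p$, and
$q\ne-1$ by Proposition \ref{pr:r3}. The monomials of Lemma \ref{lm:last}
form a basis, so $b_2=6$. But the cycle structure of $q^{-1}c$ shows that
$1+c$ has rank at least $3+2+2$. So $V$ is diagonal.

If $\toba V$ is not a quantum linear space, Lemma \ref{lm:core}(2) gives
$N_1\cdots N_d<p^3$. Hence $d=2$, $N_1=N_2=p$, $t\ne1$ and $\dim L\le p$.
In type $A_2$, \eqref{eq:a2} finishes the proof. Otherwise, as in
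Proposition \ref{pr:r2}, we may assume that $v\in L$, and $2M\le p$. Then
$r^p\ne1$, so $t^p\ne1$. Now \eqref{eq:ad} shows that $[2^m1]\in L$ for
$0<m<p$. Together with $1$ and $uv$, these are $p+1$ linearly independent
elements of $L$, which is impossible.
\end{proof}

\end{document}
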